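\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\TeV}{{\rm\ TeV}}
\newcommand{\erfc}{{\rm erfc}}

\begin{document}

\title{Bounding the $B-L$ scale in the co-genesis of Visible and Dark Matter with a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule for the annihilation of Majorana dark matter (DM) through a $U(1)_{\rm B-L}$ gauge boson. It implies $\sv\le 2.91/\Lambda^2$ for non-relativistic DM, where $\Lambda=M_{Z'}/g_{\rm B-L}$, whatever the mass, width, mixing and decay modes of the $Z'$. When DM and the baryon asymmetry come from the same decays, the observed asymmetry forces DM to be overproduced, and the sum rule becomes an upper bound on the $B-L$ breaking scale. At leading order in the DM couplings, without co-annihilation and for DM heavier than 1 TeV, we find $\Lambda\le38.7$ TeV for any reheat temperature, or $47.4$ TeV if the $B-L$ Higgs is also exchanged. Late reheating lowers the bound in a calculable way. These results replace the window of $2.5-4$ TeV obtained earlier for this scenario, and lie within the projected reach of a 250 GeV $e^+e^-$ collider.
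\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The Planck measurements $\Omega_{\rm DM}h^2=0.120\pm0.001$ and $\Omega_bh^2\simeq0.0224$~\cite{Planck} are close enough to suggest that one process made both dark matter (DM) and baryons. Kohri and Sahu~\cite{KS} proposed such a process in a gauged $B-L$ extension of the standard model (SM). Charged scalars from inflaton decay produce a lepton asymmetry together with a TeV scale Majorana fermion, whose excess is then removed by annihilation through the $Z'$. Combining the relic abundance with Xenon-100, they found $2.5\TeV\lesssim\Lambda\lesssim4\TeV$, where $\Lambda=M_{Z'}/g_{\rm B-L}$ is their $v_{\rm B-L}$.

For a heavy $Z'$ this window lies below the LEP limit $\Lambda>7.0$ TeV~\cite{Das}. However, its upper edge was obtained with a contact interaction, which fails near the $Z'$ pole. To decide whether the scenario can be ruled out, one needs an upper bound on $\Lambda$ that holds for every $Z'$ spectrum and every reheat temperature.

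Earlier work answers parts of this question. For thermal Majorana DM, Ref.~\cite{OO} found numerically the smallest coupling allowed at each $Z'$ mass, and Ref.~\cite{EWR} scanned the minimal $B-L$ model. For thermal Dirac DM, Ref.~\cite{FPM} used perturbativity to obtain $M_{Z'}\lesssim25-130$ TeV, depending on the charge. Unitarity limits the DM mass~\cite{GK}. Annihilation on a narrow resonance has long been treated analytically~\cite{GS,GG,LiZhou}, and the optical theorem was used in Ref.~\cite{BR} to sum over the final states of a Breit-Wigner mediator. Closest to our argument, H.~Okada and Singh~\cite{OS} recently maximized the narrow-width rate at a fixed temperature for Dirac and scalar DM, and found it proportional to $1/\Lambda^2$.\footnote{Dispersion relations have also been used to bound the elastic self-scattering of DM~\cite{CWZ}.}

In this paper we show that no mediator spectrum can do better than one optimally placed narrow resonance. The reason is that the annihilation cross-section is bounded by a positive spectral density whose total weight is $1/\Lambda^2$. We combine this sum rule with an inequality for the Boltzmann equation that allows an arbitrary source of DM, and we use the baryon asymmetry to bound that source from below. To our knowledge the resulting bound, Eq.~(\ref{main}), is new. For a single $Z'$ and a thermal history it is an analytic envelope of the numerical results just cited. It also covers the spectra and non-thermal histories they leave out, and it is stronger when reheating is late. All numbers below are evaluated from closed formulae.

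Section~\ref{sec-model} describes the model and our assumptions. Section~\ref{sec-cogen} derives the sum rule and the bound. We discuss the DM lifetime in section~\ref{sec-decay} and laboratory constraints in section~\ref{sec-direct}, and conclude in section~\ref{sec-concl}.

\section{The Model}\label{sec-model}

The model of Ref.~\cite{KS} contains two Higgs doublets $H_{1,2}$, singlet fermions $N_L$, $\psi_R$, $S_R$ with $B-L=-1$, and heavy charged scalars $\eta$ and $\chi$ with $B-L=0$ and $-2$. The charged scalars interact through
\begin{align}
{\cal L}\supset{}&\mu\,\eta H_1H_2+h\,\eta^\dagger\overline{N_L}\ell_R\nonumber\\
&+m^2\eta^\dagger\chi+f\chi^\dagger\ell_L\ell_L+{\rm h.c.}
\label{Leta}
\end{align}
The DM particle is the lightest Majorana state $N=N_L+N_L^c$. Its mass $M_N$ comes from a scalar $\Phi=(v_\Phi+\xi)/\sqrt2$ of charge two. Writing $g=g_{\rm B-L}$, its couplings are
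\begin{equation}
{\cal L}_N=-\frac g2Z'_\mu\overline N\gamma^\mu\gamma_5N-\frac y2\,\xi\overline NN,
\quad y=\frac{M_N}{v_\Phi}.
\label{LN}
\end{equation}

We do not fix the masses or the other interactions of $Z'$ and $\xi$. We use only the unsubtracted K\"all\'en-Lehmann representation~\cite{KL} of the transverse $Z'$ propagator ($V$) and of the $\xi$ propagator ($S$) at Euclidean momentum $Q$,
\begin{equation}
D_{V,S}(Q^2)=\int_0^\infty\frac{\rho_{V,S}(s)\,ds}{s+Q^2},\qquad\rho_{V,S}\ge0 .
\label{KLrep}
\end{equation}
A free boson of mass $M$ has $\rho=\delta(s-M^2)$. Since the $Z'$ is Abelian, $\rho_V$ is gauge invariant. As usual, we ignore the Landau pole, taking it to lie far above all masses.

We define the $B-L$ breaking scale by the strength of the interaction at zero momentum:
\begin{equation}
\frac1{\Lambda^2}\equiv g^2D_V(0)=g^2\int_0^\infty\frac{ds}s\,\rho_V(s).
\label{Lambda}
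\end{equation}
At tree level $\Lambda=M_{Z'}/g$, with $M_{Z'}$ the mass term in the Lagrangian. Kinetic mixing does not change this relation, because it vanishes at zero momentum. When we include $\xi$ exchange we take $\Phi$ to be the only source of $B-L$ breaking and neglect its wave function renormalization. Then
\begin{equation}
\Lambda=2v_\Phi,\quad y=\frac{2M_N}\Lambda,\quad\int_0^\infty\rho_S\,ds=1 ,
\label{scalar}
\end{equation}
for any mixing of $\xi$ with other scalars.

Our remaining assumptions are the following.
\begin{enumerate}
\item[(i)] $M_N\ge1$ TeV, and $N$ lives much longer than the age of the Universe.
\item[(ii)] $N$ is depleted by pair annihilation, with no co-annihilation. We work to lowest order in the vertices (\ref{LN}) on the annihilating pair and keep the full propagators. The omitted terms are accounted for in Eq.~(\ref{bterm}).
\item[(iii)] Below some temperature $T_a$, which marks the end of reheating, the Universe is radiation dominated and adiabatic, and $N$ is in kinetic equilibrium. For $T\le M_N/24$ the degrees of freedom, defined as in Ref.~\cite{GG}, obey $g_*^{1/2}\le11$ and $h_{\rm eff}\le115$. The SM values at high temperature are $10.3$ and $106.75$.
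\end{enumerate}

\section{Co-genesis and the $B-L$ breaking scale}\label{sec-cogen}

\subsection{Baryon asymmetry}

The inflaton $\phi$ decays to $\eta^+\eta^-$. The CP violating decays $\eta\to N\ell_R$ then store opposite $B-L$ asymmetries in the DM and in the SM~\cite{KS}, as in Dirac leptogenesis~\cite{Dick}. Let $Y_{\rm inj}$ be the total number of DM particles injected, divided by the final entropy. Let $\epsilon$ be the magnitude of the SM asymmetry generated per injected DM particle, so that $\epsilon\le1$.

Sphalerons convert at most a fraction $28/79$ of this asymmetry into baryons~\cite{HT}. Washout and incomplete conversion only reduce the result. The observed $Y_B=8.7\times10^{-11}$ therefore requires
\begin{equation}
Y_{\rm inj}\ge\frac{79}{28}\frac{Y_B}\epsilon>\frac{20\,Y_*}\epsilon,
\qquad Y_*\equiv1.2\times10^{-11}.
\label{Yinj}
\end{equation}
On the other hand, $\Omega_{\rm DM}h^2\le0.122$ limits the present yield to
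\begin{equation}
Y_\infty\le Y_{\rm obs}\equiv\frac{4.45\times10^{-10}\GeV}{M_N}<0.038\,Y_* .
\label{Yobs}
\end{equation}
More than $99.8\%$ of the injected DM must annihilate. In a general non-thermal model one could take $\Lambda$ arbitrarily large and adjust the injected abundance, but co-genesis removes this freedom.

\subsection{A sum rule for the annihilation}

Consider a pair with momenta $p_{1,2}$, invariant mass squared $s$ and $\beta=(1-4M_N^2/s)^{1/2}$. Summed over spins, the axial vertex gives the tensor
\begin{equation}
4g^2\left[p_1^\mu p_2^\nu+p_2^\mu p_1^\nu-g^{\mu\nu}(p_1\cdot p_2-M_N^2)\right].
\end{equation}
The spin-one projector selects its spatial trace in the center of mass frame. There $p_1\cdot p_2-M_N^2=2k^2$ with $k^2=s\beta^2/4$, so the trace is $4g^2(-2k^2+6k^2)=4g^2s\beta^2$. The scalar vertex gives $4y^2(p_1\cdot p_2-M_N^2)=2y^2s\beta^2$. The two amplitudes have different total angular momentum and do not interfere in the total cross-section.

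By the definition of the spectral density, the sum over all final states supplies a factor $2\pi\rho(s)$. We divide by four spin states and by the flux $2s\beta$. Since annihilation is part of the total cross-section,
\begin{equation}
\sigma(s)\le\pi\beta\left[g^2\rho_V(s)+\frac{y^2}2\rho_S(s)\right].
\label{optical}
\end{equation}
Now divide by $\pi s\beta$ and integrate over $s\ge4M_N^2$. The vector term is at most $1/\Lambda^2$ by Eq.~(\ref{Lambda}). The scalar term is at most $y^2/(8M_N^2)=1/(2\Lambda^2)$ by Eq.~(\ref{scalar}). Hence the positive measure $dG=\sigma\,ds/(\pi s\beta)$ satisfies
\begin{equation}
\int dG=\frac1\pi\int_{4M_N^2}^\infty\frac{\sigma(s)\,ds}{\sqrt{s(s-4M_N^2)}}\le\frac\kappa{\Lambda^2},
\label{sumrule}
\end{equation}
where
\begin{equation}
\kappa=\begin{cases}1&\text{for $Z'$ exchange},\\ 3/2&\text{for $Z'$ and $\xi$ exchange}.\end{cases}
\end{equation}

As a check, take the usual Breit-Wigner cross-section into massless SM fermions,
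\begin{equation}
\sigma=\frac{g^2\beta\,s\,\gamma_{\rm SM}}{(s-M_{Z'}^2)^2+\gamma^2M_{Z'}^4},
\quad\gamma_{\rm SM}=\frac{13g^2}{24\pi},
\label{BW}
\end{equation}
with $\gamma=\Gamma_{Z'}/M_{Z'}\ge\gamma_{\rm SM}$. Extending the integral down to $s=0$ gives
\begin{equation}
\int dG\le\frac{g^2}{M_{Z'}^2}\frac{\gamma_{\rm SM}}\gamma\left(1-\frac{\arctan\gamma}\pi\right).
\end{equation}
This confirms Eq.~(\ref{sumrule}) for every width without using Eq.~(\ref{KLrep}). Equality is approached by a narrow $Z'$ just above threshold that decays to SM fermions.

\subsection{Thermal average}

Set $x=M_N/T$ and $\sqrt s=2M_Nz$. The thermal average of Ref.~\cite{GG},
\begin{equation}
\sv=\frac{\int ds\,\sigma\,(s-4M_N^2)\sqrt s\,K_1(\sqrt s/T)}{8M_N^4T\,K_2(x)^2},
\end{equation}
becomes $\sv=\int W\,dG$, with
\begin{equation}
W=4\pi x\,z^2(z^2-1)^{3/2}\frac{K_1(2xz)}{K_2(x)^2}.
\end{equation}
The kernel $W$ contains no model parameter, so it is enough to bound it uniformly in $z$.

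Write $K_n(u)=\sqrt{\pi/2u}\,e^{-u}k_n(u)$. The standard remainder estimates for the asymptotic series~\cite{DLMF} give, for $u>0$,
\begin{gather}
1\le k_1(u)\le1+\frac3{8u},\nonumber\\
0\le k_2(u)-1-\frac{15}{8u}\le\frac{105}{128u^2}.
\label{bessel}
\end{gather}
In terms of $\delta=2(z-1)$ we have exactly
\begin{equation}
W=4\sqrt\pi\,(x\delta)^{3/2}e^{-x\delta}
\left[\Big(1+\frac\delta2\Big)\Big(1+\frac\delta4\Big)\right]^{3/2}R,
\label{Wexact}
\end{equation}
where
\begin{equation}
R=\frac{k_1(2xz)}{k_2(x)^2}\le\frac{1+3/(16x)}{[1+15/(8x)]^2}\le1 .
\end{equation}
Applying $1+u\le e^u$ to the bracket in Eq.~(\ref{Wexact}), we get
\begin{equation}
W\le4\sqrt\pi\,(x\delta)^{3/2}e^{-(x-9/8)\delta}R .
\label{Wbound}
\end{equation}

We first maximize over $\delta$ at fixed temperature. Since $4\sqrt\pi\,(3/2e)^{3/2}<2.91$, this gives $W\le2.91\,e^{F(1/x)}$, with
\begin{equation}
F(t)=\frac{3t}{16}-\frac32\ln\Big(1-\frac{9t}8\Big)-2\ln\Big(1+\frac{15t}8\Big).
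\end{equation}
The function $F$ is convex, with $F(0)=0$ and $F(1/3)\simeq-0.20$. It is therefore non-positive between these points, and
\begin{equation}
\sv\le\frac{2.91\,\kappa}{\Lambda^2}\qquad\text{for }x\ge3 .
\label{svmax}
\end{equation}

A fixed spectrum cannot be optimal at every temperature, so the integrated rate obeys a stronger bound. Define
\begin{equation}
J(x_1)=\int_{x_1}^\infty\frac{dx}{x^2}\sv,\qquad\bar x_1=x_1-\frac98>0 .
\end{equation}
Using Eq.~(\ref{Wbound}) with $R\le1$ and $x^{-1/2}\le(x-9/8)^{-1/2}$, we find
\begin{align}
\int_{x_1}^\infty\frac{dx}{x^2}W
&\le4\sqrt\pi\,\delta^{3/2}\int_{\bar x_1}^\infty\frac{d\bar x}{\sqrt{\bar x}}\,e^{-\bar x\delta}\nonumber\\
&=\frac{4\pi}{\bar x_1}\,u^2\,\erfc\,u,\qquad u^2=\bar x_1\delta .
\end{align}
The derivative of $u^2\erfc\,u$ has the sign of $\erfc\,u-ue^{-u^2}/\sqrt\pi$. This expression starts at one, decreases until $u^2=3/2$ and then increases to zero, so it has a single root. The root is at $u_0^2\simeq0.709$, where $u_0^2\,\erfc\,u_0\simeq0.16572$. Integrating over $dG$ gives
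\begin{equation}
J(x_1)\le\frac{2.083\,\kappa}{(x_1-9/8)\Lambda^2}.
\label{Jmax}
\end{equation}

The coefficient in Eq.~(\ref{Jmax}) cannot be lowered beyond rounding. For $x\ge7$, Eq.~(\ref{bessel}) gives $R\ge(1+2/x)^{-2}$. In the narrow-width limit, a $Z'$ at $\delta=u_0^2/x_1$ therefore has
\begin{equation}
J(x_1)\ge\frac{2.082}{x_1(1+2/x_1)^2\Lambda^2}.
\end{equation}
This is $81\%$ of the bound with $\kappa=1$ at $x_1=24$, and it approaches the bound as $x_1$ grows. For $x_1=24$ the resonance is at $M_N=0.493\,M_{Z'}$, in agreement with the optimum $M_N\simeq0.49\,M_{Z'}$ found numerically in Ref.~\cite{OO}.

We have left out diagrams with two bosons attached to the DM line, which include $NN\to Z'Z',Z'\xi,\xi\xi$ and Sommerfeld corrections. We have also left out longitudinal $Z'$ exchange, which vanishes for the conserved SM current but contributes to $NN\to\psi\psi,SS$. If all omitted terms together add at most $b/\Lambda^2$ to $\sv$ for $x\ge x_1$, they add at most $b/(x_1\Lambda^2)$ to $J$. Equation~(\ref{Jmax}) and its consequences then hold with
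\begin{equation}
\kappa\to\kappa+b/2 .
\label{bterm}
\end{equation}
The extra final states are Boltzmann suppressed when their thresholds lie well above $2M_N$. When they are open, power counting suggests $b\sim M_N^2/(4\pi\Lambda^2)$, which is below $10^{-3}$ for $M_N=3$ TeV and $\Lambda=39$ TeV. This value of $b$ is an estimate and not a bound. Our quoted numbers are for $b=0$.

\subsection{Dark Matter abundance}

For $x\ge x_a\equiv M_N/T_a$, the DM yield obeys
\begin{equation}
\frac{dY}{dx}=-\frac{\lambda\sv}{x^2}\left(Y^2-Y_{\rm eq}^2\right)+{\cal S}(x),
\end{equation}
where ${\cal S}\ge0$ describes any continuing injection and
\begin{equation}
\lambda=\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}M_N,\quad
Y_{\rm eq}=\frac{45\,x^2K_2(x)}{2\pi^4h_{\rm eff}} .
\end{equation}
The annihilation of an injected excess is a familiar mechanism~\cite{reann}. To bound its outcome without solving the equation, we count the particles that are present together with those still to be injected:
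\begin{equation}
U(x)=Y(x)+\int_x^\infty{\cal S}(x')\,dx' .
\end{equation}
Then $0\le Y\le U$ and $U(\infty)=Y_\infty$, and the source drops out:
\begin{equation}
\frac{dU}{dx}=-\frac{\lambda\sv}{x^2}\left(Y^2-Y_{\rm eq}^2\right).
\label{Ueq}
\end{equation}

The only initial condition we need is
\begin{equation}
U(x_a)\ge Y_* .
\label{initial}
\end{equation}
If the inflaton decays suddenly, as in Ref.~\cite{KS}, then $T_a$ is the reheat temperature $T_R$ and Eq.~(\ref{initial}) follows from Eq.~(\ref{Yinj}). Exponential decay is treated in the next subsection. The condition also holds for an ordinary thermal relic.

Let $x_*=\max(24,x_a)$. We first show that $U(x_*)\ge Y_*$, which needs an argument only if $x_a<24$. By assumption (iii) and Eq.~(\ref{bessel}), $Y_{\rm eq}(24)\ge Y_*$, and $Y_{\rm eq}$ is larger at smaller $x$. At any $x\le24$ where $U<Y_*$ we thus have $Y<Y_{\rm eq}$, and Eq.~(\ref{Ueq}) gives $dU/dx\ge0$. So $U$ cannot fall below $Y_*$ before $x=24$, whatever the annihilation rate.

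For $x\ge x_*$ we use $Y^2-Y_{\rm eq}^2\le U^2$ in Eq.~(\ref{Ueq}), which gives $d(1/U)/dx\le\lambda\sv/x^2$. Integrating,
\begin{equation}
\frac1{Y_\infty}\le\frac1{Y_*}+\lambda_{\max}J(x_*),
\label{relic}
\end{equation}
where $\lambda_{\max}$ is evaluated at $g_*^{1/2}=11$. With $M_{\rm Pl}=1.221\times10^{19}$ GeV we have $\lambda_{\max}Y_{\rm obs}<1.58\times10^{10}\GeV^2$. Multiplying Eq.~(\ref{relic}) by $Y_{\rm obs}$ and using Eq.~(\ref{Yobs}), we obtain
\begin{equation}
0.962\le1.58\times10^{10}\GeV^2\;J(x_*).
\end{equation}
Together with Eq.~(\ref{Jmax}), this gives our main result:
\begin{equation}
\boxed{\;\Lambda\le185\TeV\left[\frac{\kappa}{\max(24,\,M_N/T_a)-9/8}\right]^{1/2}}
\label{main}
\end{equation}
It does not depend separately on $g$ or $M_{Z'}$, nor on any width, branching fraction or mixing angle. Numerical values are collected in table~\ref{tab}.

\begin{table}[h]
\caption{Upper bounds on $\Lambda$ in TeV. The last two rows use the ratio $M_N/T_R=30$ of the benchmark in Ref.~\cite{KS}.}
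\label{tab}
\begin{tabular}{|l|c|c|}\hline
Reheating & $Z'$ & $Z'$ and $\xi$\\ \hline
Any $T_R$ & 38.7 & 47.4\\ \hline
Sudden decay & 34.5 & 42.2\\ \hline
Exponential decay, $\epsilon=10^{-5}$ & 15.8 & 19.3\\ \hline
\end{tabular}
\end{table}

\subsection{Late inflaton decays}

The injected abundance is so large that even the tail of the inflaton decay overproduces DM. For a decay rate $\Gamma_\phi$, the yield still to be injected at time $t$ is $Y_{\rm inj}e^{-\Gamma_\phi t}$. Equation~(\ref{initial}) therefore holds at the time $t_a$ given by
\begin{equation}
\Gamma_\phi t_a=\ln(20/\epsilon).
\end{equation}
For $\epsilon\le0.1$, at most $0.5\%$ of the inflatons survive to $t_a$. The later expansion is then adiabatic and radiation dominated up to per cent corrections, which we neglect.

For non-negative pressure the Hubble rate obeys $d(1/H)/dt\ge3/2$, so $H(t_a)\le2/(3t_a)$. Also $H\ge H_r(T)$, where $H_r\propto T^2$ is the Hubble rate due to radiation alone. Defining $T_R$ by $H_r(T_R)=\Gamma_\phi$, and ignoring the change of $g_*$ between $T_R$ and $T_a$, we get
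\begin{equation}
x_a\ge\frac{M_N}{T_R}\left[\frac32\ln\frac{20}\epsilon\right]^{1/2}.
\label{tail}
\end{equation}
In Ref.~\cite{KS} the symmetric abundance is $10^5$ times the asymmetric one. For $\epsilon=10^{-5}$ and $M_N/T_R=30$, Eq.~(\ref{tail}) gives $x_a>139$. The bound on $\Lambda$ is then less than half of its value for sudden decay.

\subsection{Kinetic equilibrium}

Resonant annihilation can be sensitive to early kinetic decoupling~\cite{Binder}. For a heavy $Z'$, the momentum of $N$ relaxes at a rate of order $T^6/(M_N\Lambda^4)$. At the limit (\ref{main}) and $x=x_*$, this is about $6\times10^5\,(M_N/{\rm TeV})^3/(\kappa x_*)^2$ times the Hubble rate. Assumption (iii) is thus well justified for the entries of table~\ref{tab}.

Elastic scattering does become negligible at much larger $\Lambda$, but the sum rule constrains that limit as well. For two freely redshifting particles with energies $E_i$ and velocities ${\bf v}_i$,
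\begin{equation}
\frac{ds}{d\ln a}=-2E_1E_2|{\bf v}_1-{\bf v}_2|^2 .
\end{equation}
Their M{\o}ller velocity is $v_M=s\beta/(2E_1E_2)\le|{\bf v}_1-{\bf v}_2|$. Since $\sigma v_M=2\pi E_1E_2v_M^2\,dG/ds$, every pair satisfies
\begin{equation}
\int\sigma v_M\,d\ln a\le\frac{\pi\kappa}{\Lambda^2}.
\end{equation}

Consider a sudden injection at $x_a\ge24$ with any spin-averaged momentum distribution, and neglect both elastic scattering and inverse annihilation. The ratio of the entropy density to $H$ is at most $\lambda_{\max}/x_a$ thereafter. A particle present when the yield is $Y_1$ therefore survives with probability at least $e^{-cY_1}$, where $c=\pi\kappa\lambda_{\max}/(x_a\Lambda^2)$. To reach $Y_{\rm obs}$ the yield must pass through $Y_1=eY_{\rm obs}$, and $Y_{\rm obs}\ge Y_1e^{-cY_1}$ then requires $c\,eY_{\rm obs}\ge1$. Hence
\begin{equation}
\Lambda\le368\TeV\,(\kappa/x_a)^{1/2}.
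\end{equation}
Switching off elastic scattering altogether relaxes Eq.~(\ref{main}) by no more than a factor of two.

\section{Lifetime of DM and Cosmic Rays}\label{sec-decay}

Assumption (i) requires an addition to the model of Ref.~\cite{KS}. Integrating out $\eta$ in Eq.~(\ref{Leta}) gives the $B-L$ conserving operator
\begin{equation}
\frac{h\mu}{M_\eta^2}\,H_1H_2\,\overline{N_L}\ell_R .
\end{equation}
After electroweak breaking it couples $N$ to the physical charged Higgs with strength $y_{\rm eff}=h\mu v/(\sqrt2M_\eta^2)$, where $v=246$ GeV. For $m_{H^\pm}<M_N$,
\begin{equation}
\Gamma(N\to\ell^\mp H^\pm)=\frac{y_{\rm eff}^2M_N}{16\pi}
\left(1-\frac{m_{H^\pm}^2}{M_N^2}\right)^2 .
\end{equation}
For $h=10^{-2}$, $\mu=M_\eta=10^6$ GeV and $M_N=3\TeV\gg m_{H^\pm}$, the lifetime is about $4\times10^{-15}$ s. The gauge symmetry alone does not stabilize the DM.

A parity of the kind used in Refs.~\cite{Ma,OSeto} removes this decay. We take $N_L$, $\eta$, $\chi$ and $H_2$ to be odd, with $\langle H_2\rangle=0$ and the other odd states well above $M_N$. This forbids mixing of $N_L$ with $\psi_R$ and $S_R$, and allows every term of Eq.~(\ref{Leta}) except $f$. The DM width is then proportional to $|f|^2$ and can be as small as desired. Late decays of $H_2$ to $N$ are covered by the source ${\cal S}$. The $H_2$ asymmetry has to be erased before these decays, for instance by the allowed coupling $(H_1^\dagger H_2)^2$. We have not recomputed the baryon yield with this assignment, since Eq.~(\ref{Yinj}) uses only its observed value.

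Reference~\cite{KS} fitted the AMS-02 positron excess with a lifetime near $5\times10^{25}$ s. Gamma-ray data have since excluded most decaying DM explanations of the excess~\cite{AI}, and require lifetimes above $(1-5)\times10^{28}$ s for a wide range of masses and channels~\cite{BH}. We therefore make no use of the positron data. Equation~(\ref{main}) is independent of $f$.

\section{Direct detection and collider constraints}\label{sec-direct}

The lower edge of the window in Ref.~\cite{KS} came from coherent $Z'$ exchange with nuclei. A Majorana fermion has no vector current, so this scattering vanishes in the non-relativistic limit, as noted in Refs.~\cite{OO,EWR}. The remainder is of order $m_n^2v_{\rm DM}^2/(\pi\Lambda^4)$, where $m_n$ is the nucleon mass. For $v_{\rm DM}=10^{-3}$ and $\Lambda=7$ TeV this is about $5\times10^{-50}\,{\rm cm}^2$. Scattering through $\xi$ is proportional to the square of a free mixing angle. Direct detection thus sets no competitive lower limit on $\Lambda$, and isospin violation is not needed.

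The lower limit comes from $e^+e^-\to f\bar f$. For a $Z'$ well above the collision energy and without kinetic mixing, LEP gives $\Lambda>7.0$ TeV at $95\%$ C.L.~\cite{Das}. The scenario is then confined to
\begin{equation}
7.0\TeV<\Lambda\le38.7\,\sqrt\kappa\TeV .
\label{window}
\end{equation}
LHC dilepton searches remove part of this range for $M_{Z'}\lesssim6$ TeV~\cite{Das}.

The projected $95\%$ C.L. reach of the ILC is $\Lambda=48.2$ TeV at $\sqrt s=250$ GeV and $81.6$ TeV at 500 GeV~\cite{Das}. The first stage covers all of Eq.~(\ref{window}), although with little margin if $Z'$ and $\xi$ are both tuned to resonance. The second covers it for any $\kappa+b/2\le4.4$. Neither test requires the $Z'$ or the DM to be produced.

The sum rule does have a consequence for direct detection if the DM is a complex scalar of charge $q$ that annihilates through the $Z'$. Its squared vertex is $4g^2q^2k^2=g^2q^2s\beta^2$, so the vector term of Eq.~(\ref{optical}) holds with $g\to qg$. The particle and antiparticle densities satisfy $2n_+n_-\le(n_++n_-)^2/2$. For the total yield, Eq.~(\ref{Ueq}) therefore holds as a lower bound on $dU/dx$ with $\sv\to\sv/2$, with or without an asymmetry. A lower bound on $dU/dx$ is all we used, so Eq.~(\ref{main}) applies with $\kappa=q^2/2$.

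Under the same assumptions, including Eq.~(\ref{initial}), we find $\Lambda\le27.4\,|q|$ TeV. The spin-independent cross-section then has a floor,
\begin{equation}
\sigma_{\rm SI}\simeq\frac{q^2m_n^2}{\pi\Lambda^4}\ge\frac{1.9\times10^{-46}\,{\rm cm}^2}{q^2}.
\label{floor}
\end{equation}
For $q=3/2$ this is four times the narrow-width estimate of Ref.~\cite{OS}, largely because of the factor $1/2$ in the effective rate. It holds for any $Z'$ mass and width, in the absence of kinetic mixing, as long as the scattering is a contact interaction.

\section{Conclusions}\label{sec-concl}

The constant that fixes the low-energy $B-L$ interaction also limits, through the sum rule (\ref{sumrule}), how much Majorana DM can annihilate through the $Z'$. In co-genesis the baryon asymmetry guarantees that nearly all of the injected DM has to annihilate. These two facts give $\Lambda\le38.7$ TeV for any reheat temperature, or $47.4$ TeV when the $B-L$ Higgs is included. For $M_N/T_R=30$ and $\epsilon=10^{-5}$, the tail of the inflaton decay lowers these values to $15.8$ and $19.3$ TeV.

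The bounds hold at leading order in the DM couplings. They do not apply to $s$-wave annihilation of Dirac DM, or when co-annihilation or a later release of entropy reduces the abundance. Within these limits the scenario has a finite range of breaking scales, and for a heavy unmixed $Z'$ a Higgs factory can test all of it.

\end{document}
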